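\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Standard facts}

\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Sum}{{\textstyle\sum}}
\newcommand{\Prod}{{\textstyle\prod}}
\newcommand{\hM}{\widehat M}
\newcommand{\hN}{\widehat N}
\newcommand{\vx}{{\vec x}}

\title{A short proof of homotopy invariance\\ for first-order homotopical logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Helfer's theorem that homotopy equivalent structures assign homotopy equivalent spaces to every first-order formula. The proof covers all of the model categories in the original theorem and uses only textbook facts about them. It is an induction on formulas, in which every connective and quantifier is handled by the same observation: pullback along a weak equivalence is an equivalence of fiberwise homotopy categories, and therefore preserves universal properties. No free fibrations, 2-categories or Beck--Chevalley conditions are needed.
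\end{abstract}

\tableofcontents

\section{Overview}
Our aim is to prove the homotopy invariance theorem of first-order homotopical logic by elementary means.

In this logic, introduced by Helfer \cite{fohl}, the value of a formula is a space. A structure $M$ consists of Kan complexes and operations between them. A formula $\phi$ with free variables $\vx$ determines a fibration $\hM_\vx(\phi)$ over the space $M(\vx)$ of values of these variables, and equality is given by the path fibration. More generally, the Kan complexes may be replaced by the fibrant objects of any \emph{suitable} model category. The main result of \cite{fohl}, called there the special invariance theorem, is the following. The terminology is recalled in \S\ref{sec:semantics}.

\begin{quote}
\textbf{Theorem \ref{thm:main}.}
Let $\alpha\colon M\to N$ be a homotopy equivalence between interpretations of an algebraic signature in the fibrant objects of a suitable model category. Let $\hM$ and $\hN$ be any homotopical interpretations over $M$ and $N$. Then every formula-in-context $(\phi,\vx)$ admits a homotopy equivalence
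\[
  \hM_\vx(\phi)\to\hN_\vx(\phi)
\]
over $\alpha_\vx\colon M(\vx)\to N(\vx)$. In particular, $M$ and $N$ satisfy the same sentences.
\end{quote}

We prove this statement in full, without using any result of \cite{fohl} or of its companion \cite{hgf}. The outside facts we need are listed in \ref{facts}. We first explain the idea, and then its relation to earlier work.

\subsection{The idea of the proof}
An induction on $\phi$ faces two obstacles. First, $\alpha$ does not induce maps on implications or universal quantifications, because these are contravariant in the hypothesis and in the domain of quantification. Second, $\alpha$ respects the operations only up to homotopy, so one expects to have to keep track of compatibilities between homotopies.

Both are avoided by the choice of inductive statement. Write $\HH(\Gamma)$ for the category of fibrations over $\Gamma$ and fiberwise homotopy classes of maps. We prove that
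\begin{equation}\label{eq:claim}
  \hM_\vx(\phi)\;\cong\;\alpha_\vx^*\,\hN_\vx(\phi)\qquad\text{in }\HH(M(\vx)).
\end{equation}
The connectives and quantifiers have their usual universal properties in the categories $\HH(\Gamma)$, and $\alpha_\vx^*$ is an equivalence of categories, so variance plays no role. Moreover, the only maps between contexts that occur in the inductive step are projections, and $\alpha$ commutes with these \emph{strictly}. The homotopies involving the operations are used only for atomic formulas. Since \eqref{eq:claim} asks only that an isomorphism exist, they never have to be compared.

\subsection{Earlier work}
The proof in \cite{fohl} is the only one we know of in the literature. It constructs a free fibration modelling the syntax, equips the semantic fibration with the 2-categorical structure developed in \cite{hgf}, proves two lifting theorems for pseudonatural equivalences, and finally identifies the resulting 2-cells with homotopies. None of these steps is needed here. Helfer remarks that a direct induction is presumably possible, but does not give one. The present paper confirms that expectation.

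The individual ingredients below are known, and our contribution is to show that they suffice. The categories $\HH(\Gamma)$ are the fibers of the fibration studied in \cite{hgf} and, independently, by Cagne \cite{cagne}. Versions of Propositions~\ref{prop:fibrant} and~\ref{prop:universal} appear in \cite{fohl}; we shorten the proofs by using adjointness and a single interval object. The principle that a fiberwise equivalence preserves the logical operations, and the use of a model structure on the arrow category, are also taken from there. Proposition~\ref{prop:basechange}(ii) is the easy half of Rezk's characterization of right properness \cite{rezk}. We prove all of these propositions in the form we need.

The homotopy invariance of type constructors is also a familiar theme in the semantics of dependent type theory; see Shulman \cite{shulman}, Joyal \cite{joyal}, and Kapulkin and Lumsdaine \cite{kl}. That work suggests another route to the theorem, through models of type theory in categories of diagrams, but it requires much more machinery. Makkai \cite{makkai} and Bardomiano Mart\'inez and Henry \cite{bmh} prove related invariance theorems by induction, for languages whose formulas have truth values rather than spaces as their meanings.

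\section{Homotopical semantics}\label{sec:semantics}
This section sets up the statement of the theorem. In \S\ref{subsec:prelim} we fix our conventions on model categories. In \S\S\ref{subsec:interp}--\ref{subsec:equiv} we recall the definitions of \cite{fohl}, and check that formulas are interpreted by fibrations and that it is enough to construct weak equivalences.

\subsection{Preliminaries on model categories}\label{subsec:prelim}

\begin{facts}\label{facts}
The following hold in any model category. We give references to \cite{hovey}; the proofs need neither infinite limits nor functorial factorizations.
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item\label{M1} If $T$ is cofibrant and $Z$ is fibrant, then left and right homotopy of maps $T\to Z$ are the same equivalence relation $\sim$, and it can be tested on any one cylinder object for $T$ (Corollary~1.2.6). We write $[T,Z]$ for the set of classes.
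\item\label{M2} If $Z$ is fibrant, a weak equivalence $T'\to T$ between cofibrant objects induces a bijection $[T,Z]\to[T',Z]$ (Proposition~1.2.5).
\item\label{M3} A map between cofibrant-fibrant objects is a weak equivalence if and only if it is a homotopy equivalence (Proposition~1.2.8).
\item\label{M4} The arrow category has a model structure with levelwise cofibrations and weak equivalences, whose fibrant objects are the fibrations with fibrant codomain (Theorem~5.1.3).
\end{enumerate}
A slice of a model category is a model category, with all three classes of maps created by the forgetful functor. Its fibrant objects are the fibrations.
\end{facts}

\begin{defn}\label{defn:suitable}
A model category $\C$ is \emph{suitable} if:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item it is right proper, that is, a pullback of a weak equivalence along a fibration is a weak equivalence;
\item it is locally cartesian closed;
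\item\label{item:coprod} each map $0\to\Gamma$ is a fibration, and so is $X+Y\to\Gamma$ whenever $X\to\Gamma$ and $Y\to\Gamma$ are;
\item its cofibrations are the monomorphisms.
\end{enumerate}
The basic example is the category of simplicial sets with the Quillen model structure.

From now on $\C$ is suitable. We write $\top$, $\bot$, $\wedge$, $\vee$, $\To$ for the terminal object, initial object, product, coproduct and exponential in a slice $\C/\Gamma$. A map $u\colon\Gamma\to\Delta$ gives adjoint functors $\Sum_u\dashv u^*\dashv\Prod_u$, where $\Sum_u$ is composition with $u$.

Every object of $\C$, and hence of each slice, is cofibrant. Indeed, an object $T$ with a map to $0$ is a retract of $T\times0\cong0$ and so is initial, which shows that every map out of $0$ is monic.
\end{defn}

\begin{defn}\label{defn:interval}
Fix a factorization $1+1\to I\to1$ into a cofibration followed by a trivial fibration. For any $T$, the map $T+T\cong T\times(1+1)\to T\times I$ is monic and the projection $T\times I\to T$ is a trivial fibration. Thus $T\times I$ is a cylinder object, natural in $T$. If $T$ lies over $\Gamma$, it is also a cylinder object in $\C/\Gamma$. By \ref{M1} we may, and do, take all homotopies to be maps out of these cylinders. It is then clear that homotopy is compatible with composition and with pairing of maps into a product.

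We write $[T,Z]_\Gamma$ for homotopy classes in $\C/\Gamma$. The category $\HH(\Gamma)$ has the fibrations over $\Gamma$ as its objects and the sets $[X,Y]_\Gamma$ as its hom-sets. By \ref{M3}, its isomorphisms are exactly the classes of weak equivalences.
\end{defn}

\subsection{Interpreting logic}\label{subsec:interp}
Fix an algebraic signature $\sigma$, that is, a set of sorts and a set of function symbols $f\colon\vec A\to B$, where $\vec A$ is a finite list of sorts and $B$ is a sort. Formulas are built from equations between terms using $\top,\bot,\wedge,\vee,\To,\forall,\exists$. A \emph{formula-in-context} $(\phi,\vx)$ is a formula together with a list of distinct sorted variables that includes its free variables.

\begin{defn}\label{defn:interp}
An \emph{interpretation} $M$ of $\sigma$ in the fibrant objects of $\C$ gives a fibrant object $MA$ for each sort, a product $M\vec A$ of the $MA_i$ for each list of sorts, and a map $Mf\colon M\vec A\to MB$ for each function symbol. We write $M(\vx)$ for $M\vec A$ when $\vx$ has sorts $\vec A$. A term $t$ of sort $B$ with variables in $\vx$ determines a map $M_\vx(t)\colon M(\vx)\to MB$: variables are projections, and
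\[
  M_\vx(ft_1\dots t_n)=Mf\circ\br{M_\vx(t_1),\dots,M_\vx(t_n)}.
\]
For a variable $z$ not in $\vx$, the projection $\pi_M\colon M(\vx z)\to M(\vx)$ is a fibration, being a pullback of $M(z)\to1$.

A \emph{homotopical interpretation} $\hM$ over $M$ assigns to each $(\phi,\vx)$ an object $\hM_\vx(\phi)$ of $\C/M(\vx)$, such that the following hold up to isomorphism.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The symbols $\top,\bot,\wedge,\vee,\To$ are interpreted by the corresponding operations of $\C/M(\vx)$.
\item $\hM_\vx(\exists z\,\psi)=\Sum_{\pi_M}\hM_{\vx z}(\psi)$ and $\hM_\vx(\forall z\,\psi)=\Prod_{\pi_M}\hM_{\vx z}(\psi)$.
\item For terms $s,t$ of sort $B$, we have $\hM_\vx(s=t)=\br{M_\vx(s),M_\vx(t)}^*P$, where $MB\to P\to MB\times MB$ is some factorization of the diagonal into a weak equivalence followed by a fibration. This \emph{path object} may depend on $s$, $t$ and $\vx$.
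\end{enumerate}
A sentence $\phi$ is \emph{satisfied} if there is a map $1\to\hM_\emptyset(\phi)$.
\end{defn}

\begin{prop}\label{prop:fibrant}
The fibrations over $\Gamma$ are closed under $\top,\bot,\wedge,\vee,\To$. If $u\colon\Gamma\to\Delta$ is a fibration, then $\Sum_u$ and $\Prod_u$ take fibrations over $\Gamma$ to fibrations over $\Delta$. Consequently each $\hM_\vx(\phi)\to M(\vx)$ is a fibration.
\end{prop}
\begin{proof}
The claim for $\Sum_u$ is clear. The functor $u^*$ preserves monomorphisms. It also preserves weak equivalences, by right properness, since for $w\colon S\to T$ over $\Delta$ the map $u^*w$ is the pullback of $w$ along the fibration $u^*T\to T$. So $u^*$ preserves trivial cofibrations, and its right adjoint $\Prod_u$ preserves fibrant objects.

For a fibration $x\colon X\to\Gamma$ we have $X\wedge Y\cong\Sum_xx^*Y$ and $(X\To Y)\cong\Prod_xx^*Y$, which settles $\wedge$ and $\To$. The case of $\top$ is trivial, and $\bot$ and $\vee$ are covered by \ref{defn:suitable}\ref{item:coprod}. The last claim follows by induction on $\phi$.
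\end{proof}

\subsection{Homotopy equivalence}\label{subsec:equiv}

\begin{defn}\label{defn:equiv}
A \emph{homotopy equivalence} $\alpha\colon M\to N$ of interpretations is a family of homotopy equivalences $\alpha_A\colon MA\to NA$ such that
\[
  \alpha_B\circ Mf\;\sim\;Nf\circ\alpha_{\vec A}
\]
for each function symbol $f\colon\vec A\to B$. Here $\alpha_{\vec A}$ is the product of the $\alpha_{A_i}$, and we write it as $\alpha_\vx$ when $\vx$ has sorts $\vec A$. A finite product of homotopy equivalences is again one, so $\alpha_\vx$ is a weak equivalence.
\end{defn}

\begin{defn}\label{defn:over}
Let $x\colon X\to\Gamma$ and $y\colon Y\to\Delta$ be fibrations with fibrant codomains. A map $p\colon X\to Y$ lies \emph{over} $a\colon\Gamma\to\Delta$ if $yp=ax$. Likewise, a homotopy $X\times I\to Y$ lies over a homotopy $\Gamma\times I\to\Delta$ if it does so with respect to $x\times I$ and $y$.

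A map $p$ over $a$ is a \emph{homotopy equivalence over $a$} if there are a map $q\colon Y\to X$ over some $b\colon\Delta\to\Gamma$, and homotopies $qp\sim\id_X$ and $pq\sim\id_Y$ lying over homotopies $ba\sim\id_\Gamma$ and $ab\sim\id_\Delta$. (In \cite{fohl} any compatible cylinders are allowed; specifying ours can only strengthen the theorem.)
\end{defn}

\begin{prop}\label{prop:over}
If $p$ lies over $a$ and both are weak equivalences, then $p$ is a homotopy equivalence over $a$.
\end{prop}
\begin{proof}
In the model structure \ref{M4}, the objects $x$ and $y$ are cofibrant and fibrant, the pair $(p,a)$ is a weak equivalence, and $x\times I$ and $y\times I$ are cylinder objects. Apply \ref{M3} and \ref{M1}.
\end{proof}

\section{The invariance theorem}
We establish two properties of the categories $\HH(\Gamma)$: the logical operations keep their universal properties there (\S\ref{subsec:universal}), and change of base is homotopy invariant (\S\ref{subsec:basechange}). The theorem follows in \S\ref{subsec:main}.

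\subsection{The logical operations up to homotopy}\label{subsec:universal}

\begin{prop}\label{prop:universal}\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The operations $\top,\bot,\wedge,\vee,\To$ on fibrations give the terminal object, initial object, products, coproducts and exponentials of $\HH(\Gamma)$.
\item Any $u\colon\Gamma\to\Delta$ induces a functor $u^*\colon\HH(\Delta)\to\HH(\Gamma)$. For any object $T$ over $\Gamma$ and any fibration $Z$ over $\Delta$, transposition gives a natural bijection $[\Sum_uT,Z]_\Delta\cong[T,u^*Z]_\Gamma$.
\item If $u$ is a fibration, then for any object $T$ over $\Delta$ and any fibration $X$ over $\Gamma$, transposition gives a natural bijection $[T,\Prod_uX]_\Delta\cong[u^*T,X]_\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
The objects concerned are fibrations by Proposition~\ref{prop:fibrant}. The cases of $\top$ and $\bot$ are trivial. Each of the other universal properties is a natural bijection between sets of maps in slices of $\C$, and we need only check that it respects homotopy in both directions. For $\wedge$, a homotopy $T\times I\to X\wedge Y$ is a pair of homotopies. For $\vee$, $\To$, $\Sum_u$ and $\Prod_u$, use respectively the canonical isomorphisms
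\begin{align*}
  (X\vee Y)\times I&\cong(X\times I)\vee(Y\times I), &
  (T\wedge X)\times I&\cong(T\times I)\wedge X,\\
  (\Sum_uT)\times I&\cong\Sum_u(T\times I), &
  (u^*T)\times I&\cong u^*(T\times I).
\end{align*}
These commute with the inclusions of the two ends. So the same bijections, applied to cylinders, match homotopies with homotopies. The last isomorphism also shows that $u^*$ preserves homotopies, for any $u$.
\end{proof}

\subsection{Change of base}\label{subsec:basechange}

\begin{prop}\label{prop:basechange}
Let $X\to\Gamma$ and $Y\to\Delta$ be fibrations, with $\Delta$ fibrant, and let $a\colon\Gamma\to\Delta$ be a weak equivalence.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $X\cong a^*Y$ in $\HH(\Gamma)$ if and only if there is a weak equivalence $X\to Y$ over $a$.
\item $a^*\colon\HH(\Delta)\to\HH(\Gamma)$ is an equivalence of categories.
\item If $u,v\colon\Gamma\to\Delta$ are any two homotopic maps, then $u^*Y\cong v^*Y$ in $\HH(\Gamma)$.
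\end{enumerate}
\end{prop}
\begin{proof}
By right properness, the projection $\varepsilon\colon a^*Y\to Y$ is a weak equivalence.

(i) Composition with $\varepsilon$ identifies maps $X\to a^*Y$ over $\Gamma$ with maps $X\to Y$ over $a$. By two-out-of-three, it identifies the weak equivalences among them.

(ii) For a fibration $Z$ over $\Delta$, the composite
\[
  [Y,Z]_\Delta\xrightarrow{\;a^*\;}[a^*Y,a^*Z]_\Gamma\cong[\Sum_aa^*Y,Z]_\Delta
\]
is precomposition with $\varepsilon$, and so is bijective by \ref{M2}. Thus $a^*$ is fully faithful. Given $X$, factor $X\to\Gamma\to\Delta$ as a weak equivalence $X\to Y'$ followed by a fibration $Y'\to\Delta$. Then $X\cong a^*Y'$ by (i).

(iii) Let $h\colon\Gamma\times I\to\Delta$ be a homotopy from $u$ to $v$. The composite $h^*Y\to\Gamma\times I\to\Gamma$ is a fibration. The two ends $\Gamma\to\Gamma\times I$ are weak equivalences, being sections of a trivial fibration. By right properness, so are their pullbacks $u^*Y\to h^*Y\leftarrow v^*Y$, and these are maps over $\Gamma$.
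\end{proof}

\subsection{The special invariance theorem}\label{subsec:main}

\begin{thm}\label{thm:main}
Let $\C$ be a suitable model category, and let $\alpha\colon M\to N$ be a homotopy equivalence between interpretations of $\sigma$ in its fibrant objects. Let $\hM$ and $\hN$ be homotopical interpretations over $M$ and $N$. Then for every formula-in-context $(\phi,\vx)$ there is a homotopy equivalence $\hM_\vx(\phi)\to\hN_\vx(\phi)$ over $\alpha_\vx$. In particular, $M$ and $N$ satisfy the same sentences.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:basechange}(i) and~\ref{prop:over}, it suffices to prove \eqref{eq:claim}, namely that $\hM_\vx(\phi)\cong\alpha_\vx^*\hN_\vx(\phi)$ in $\HH(M(\vx))$. We do so by induction on $\phi$, for all contexts at once.

\medskip\noindent\emph{Equality.}
For each term $t$ of sort $B$ we have
\begin{equation}\label{eq:terms}
  \alpha_B\circ M_\vx(t)\;\sim\;N_\vx(t)\circ\alpha_\vx .
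\end{equation}
For a variable, the two sides are equal. For $t=ft_1\dots t_n$ with $f\colon\vec A\to B$, Definition~\ref{defn:equiv} and induction on terms give
\[
  \alpha_B\circ Mf\circ\br{M_\vx(t_i)}_i
  \;\sim\;Nf\circ\br{\alpha_{A_i}\circ M_\vx(t_i)}_i
  \;\sim\;Nf\circ\br{N_\vx(t_i)}_i\circ\alpha_\vx .
\]

Now let $\phi$ be $s=t$, with $s,t$ of sort $B$. Then $\hM_\vx(\phi)=m^*P$ and $\hN_\vx(\phi)=n^*Q$, where $P$ and $Q$ are path objects for $MB$ and $NB$, and where $m=\br{M_\vx(s),M_\vx(t)}$ and $n=\br{N_\vx(s),N_\vx(t)}$. The weak equivalence $MB\to P$ is monic, because the diagonal factors through it, so it is a trivial cofibration. Hence there is a diagonal filler in
\[
\begin{tikzcd}[column sep=large]
  MB\ar[r,"\alpha_B"]\ar[d]&NB\ar[r]&Q\ar[d]\\
  P\ar[r]\ar[rru,dashed]&MB\times MB\ar[r,"\alpha_B\times\alpha_B"']&NB\times NB.
\end{tikzcd}
\]
The filler is a weak equivalence by two-out-of-three, so $P\cong(\alpha_B\times\alpha_B)^*Q$ by Proposition~\ref{prop:basechange}(i). Also $(\alpha_B\times\alpha_B)\circ m\sim n\circ\alpha_\vx$ by \eqref{eq:terms}. Using Proposition~\ref{prop:basechange}(iii), we conclude that
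\[
  m^*P\;\cong\;m^*(\alpha_B\times\alpha_B)^*Q\;\cong\;\alpha_\vx^*\,n^*Q .
\]

\medskip\noindent\emph{Connectives.}
By Proposition~\ref{prop:basechange}(ii), $\alpha_\vx^*$ is an equivalence of categories. It therefore preserves terminal and initial objects, products, coproducts and exponentials. By Proposition~\ref{prop:universal}(i) and the inductive hypothesis, this settles $\top,\bot,\wedge,\vee$ and $\To$.

\medskip\noindent\emph{Quantifiers.}
Let $\phi$ be $\forall z\,\psi$ or $\exists z\,\psi$, and put $X=\hM_{\vx z}(\psi)$ and $Y=\hN_{\vx z}(\psi)$. The functors $E=\alpha_\vx^*$ and $E'=\alpha_{\vx z}^*$ are equivalences, and $X\cong E'Y$ by the inductive hypothesis. Since $\pi_N\circ\alpha_{\vx z}=\alpha_\vx\circ\pi_M$, we have a natural isomorphism $E'\pi_N^*\cong\pi_M^*E$. So Proposition~\ref{prop:universal}(ii),(iii) gives bijections, natural in $T\in\HH(N(\vx))$,
\begin{align*}
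  [ET,\,E\Prod_{\pi_N}Y]&\cong[\pi_N^*T,\,Y]\cong[\pi_M^*ET,\,X]\cong[ET,\,\Prod_{\pi_M}X],\\
  [E\Sum_{\pi_N}Y,\,ET]&\cong[Y,\,\pi_N^*T]\cong[X,\,\pi_M^*ET]\cong[\Sum_{\pi_M}X,\,ET].
\end{align*}
In each line, the first step uses that $E$ is fully faithful and the second that $E'$ is. As $E$ is an equivalence, the Yoneda lemma yields $\Prod_{\pi_M}X\cong E\Prod_{\pi_N}Y$ and $\Sum_{\pi_M}X\cong E\Sum_{\pi_N}Y$. This completes the induction.

\medskip
Finally, for a sentence $\phi$ we have obtained maps in both directions between $\hM_\emptyset(\phi)$ and $\hN_\emptyset(\phi)$. So one of them receives a map from $1$ if and only if the other does.
\end{proof}

\section{Consequences and further questions}
We close with two by-products of the proof and a question.

\emph{Independence of choices.} We never assumed that the path objects used in $\hM$ and $\hN$ were related. Taking $\alpha=\id$ in \eqref{eq:claim} therefore shows that any two homotopical interpretations over $M$ are fiberwise homotopy equivalent. In particular, satisfaction depends only on $M$.

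\emph{Relation symbols.} Suppose that $\sigma$ also has relation symbols. Interpret a symbol $R$ of arity $\vec A$ by a fibration $MR\to M\vec A$, and $R(t_1,\dots,t_k)$ by its pullback along $\br{M_\vx(t_i)}_i$. Require of a homotopy equivalence $\alpha$ that for each $R$ there be a weak equivalence $MR\to NR$ over $\alpha_{\vec A}$. Then Theorem~\ref{thm:main} still holds. The new atomic case is the last display of the equality case, with $MR$, $NR$ and $\alpha_{\vec A}$ in place of $P$, $Q$ and $\alpha_B\times\alpha_B$.

\emph{Naturality.} On the way to Theorem~\ref{thm:main}, Helfer proves an abstract invariance theorem, which makes the equivalences pseudonatural with respect to substitutions and deductions. Theorem~\ref{thm:main} does not assert such naturality, and we have neither used nor reproved the abstract theorem. Can the isomorphisms \eqref{eq:claim} be shown to be natural by a comparably short argument, once homotopies have been chosen for the function symbols?

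\end{document}
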